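\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\NP}{\mathsf{NP}}

\title{The Complexity of Solving Two-Player Repeated and Stochastic Games with Perfect Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider pure-strategy subgame-perfect equilibria (SPE) of discounted two-player games with perfect monitoring and public randomization. Algorithms for the set of SPE payoffs have been developed for over twenty years, but the complexity of the problem has remained unknown. We prove three results. (1) For every fixed rational discount factor, approximating this set within a constant is $\NP$-hard, already for repeated bimatrix games with rewards written in unary. (2) Every SPE payoff of a stochastic game is attained exactly by an automaton of linear size. Together, these results show that optimizing over SPE, up to a precision given in binary, is $\NP$-complete. (3) The payoff set of a stochastic game can be computed within error $\eps$ in time polynomial in the size of the game, the effective horizon, a condition number, and $\log(1/\eps)$.

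All three results rest on pivotal points, which Zhang, Cheng, and Conitzer used to solve finite-horizon turn-taking games without constructing their Pareto frontiers.
\end{abstract}

\section{Introduction}

Repeated and stochastic games are the standard models of long-run relationships, and the first question to ask about such a game is which payoffs can be sustained in equilibrium. For repeated games between very patient players, the folk theorem gives the answer. With two players it also leads to an efficient algorithm for finding an equilibrium \citep{LS05}.

At a fixed discount factor $\delta$ the question is more delicate. \citet{APS90} characterize the set of equilibrium payoffs as the largest fixed point of an operator on sets. Computational work has concentrated on subgame-perfect equilibria (SPE) with two players, perfect monitoring, pure strategies, and public randomization \citep{JYC03,AS14,ABS20}. This case has every appearance of being tractable. The payoff set is convex and planar, and pure equilibria of a stage game can be found by inspection. In a repeated game, the payoff set is even a polygon with at most three vertices per action profile \citep{AS14}. Yet the known algorithms are only guaranteed to converge in the limit, and they leave open whether the set can be approximated in polynomial time.

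The obstacle is that equilibrium promises justify themselves. Suppose that being able to promise $Z$ in the future makes it possible to promise $F(Z)$ now, where $F$ is increasing. Then $Z$ is self-sustaining if $F(Z)\ge Z$. If $F(Z)=Z-2^{-k}$ on $[1,2]$, iteration from above needs $2^k$ rounds to cross this interval. One would like to skip ahead, but that is safe only if $F$ does not touch the diagonal on the way. We show that a small bimatrix game can hide such a touching point as well as a Boolean formula hides a satisfying assignment, and we prove a matching upper bound for all two-player stochastic games.

\subsection{Our Results}

We work throughout in the model just described. We show the following.
\begin{itemize}
\item For every fixed rational $\delta\in(0,1)$, it is $\NP$-hard to approximate a player's best SPE utility in a repeated game within any constant factor, or within additive error $(1-\delta)^2/20$ (Theorem~\ref{thm:hard}). The rewards lie in $[-1,1]$ and have a polynomially bounded common denominator.
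\item In a stochastic game with $n$ states and $m$ actions per player, every SPE payoff is attained exactly by an automaton with at most $12nm^2+5$ modes (Theorem~\ref{thm:memory}). It follows that optimizing over SPE up to a precision given in binary is $\NP$-complete, for both repeated and stochastic games (Theorem~\ref{thm:np}).
\item The SPE payoff sets of a stochastic game can be computed within error $\eps$ in time polynomial in the size of the game, $1/(1-\delta)$, $\kappa$, and $\log(1/\eps)$ (Theorem~\ref{thm:alg}). Here $\kappa$ is a given bound on the sensitivity of equilibrium payoffs to errors in incentives.
\end{itemize}

To our knowledge, no hardness result was known for the problem of \citet{AS14}, and no polynomial-size certificate or polynomial running time bound of this kind was known for the problem of \citet{ABS20}. The first result shows that the parameter $\kappa$ cannot simply be dropped from the third, unless $\mathsf P=\NP$. For the version with no error at all, we prove $\NP$-hardness and membership in $\exists\bR$, and we do not close the gap between the two.

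Our starting point is an idea of \citet{ZCC24}. A Pareto frontier may have exponentially many turning points, but it can be evaluated in any direction once a few \emph{pivotal points}, where an incentive constraint binds, have been stored. In their acyclic games, these points can be computed one after another. With an infinite horizon, they depend on each other cyclically. We use this cyclic system in three ways: we program it to test a formula, we guess its solution to obtain a certificate, and we track its movement to bound the rate of convergence. Section~\ref{sec:overview} gives an overview.

\subsection{Further Related Work}

\citet{JYC03} compute inner and outer polygonal approximations of the payoff set. \citet{AS14} observe that each action profile contributes at most four relevant points at which a constraint binds. \citet{ABS20} extend this to stochastic games. They exploit the fact that the direction of optimization stays fixed until a constraint binds, and they bound the number of extreme points by a quantity exponential in the number of states. Lemma~\ref{lem:pivot} below belongs to these authors and to \citet{ZCC24}, and Theorem~\ref{thm:memory} is a short step from it. Earlier, \citet{KS88} showed that finite automata, whose size depends on the precision, approximate every SPE of a repeated game; see also \citet{BC10}. Locating pivotal points by binary search over directions, and storing nothing else, is due to \citet{ZCC22,ZCC24}.

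Known hardness results concern other models. With mixed strategies, optimal equilibria are already hard in one-shot games \citep{GZ89}, and finding any Nash equilibrium of a three-player repeated game is intractable \citep{B10}. \citet{BRB22} prove $\NP$-completeness for SPE of multiplayer mean-payoff games on graphs. \citet{GM25} study optimal correlated equilibria of multiplayer stochastic games. They prove $\NP$-hardness when incentives must hold exactly, and give a bi-criteria algorithm that is polynomial in $1/\eps$ for a fixed number of players. Our reduction has only two players and one state, and it cannot use private randomization.

The circuit in our reduction draws on two earlier ideas. \citet{FIS20} encode truth assignments in the digits of a single real variable, and \citet{Y17} approximates a parabola exponentially well with few piecewise linear gates. Deriving linear convergence from an error bound is a standard method in optimization \citep{LT93}.

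\section{Preliminaries}

\paragraph{Stochastic games.}
There are $n$ states, and each of the two players has $m$ actions. In each period the players see the state $s$ and a fresh public signal, uniform on $[0,1]$. They then simultaneously choose an action profile $a$, which both observe. They receive rewards $r(s,a)\in[-1,1]^2$, and the next state is $s'$ with probability $P(s,a,s')$. The utility pair is the expectation of $(1-\delta)\sum_{t\ge0}\delta^t r(s_t,a_t)$. All data are rational. A \emph{repeated game} has $n=1$, and there we omit the state. Vectors are compared coordinatewise, distances are in $\ell_\infty$, and $\square=[-1,1]^2$.

\paragraph{Equilibria.}
A strategy measurably maps each history, current state, and current signal to an action. Histories are arbitrary finite sequences of states, signals, and action profiles. A pair of strategies is an \emph{$\eps$-SPE} if, at every history, state, and signal, neither player can gain more than $\eps$ in onward utility by changing strategy. An SPE is a $0$-SPE. If no one-period deviation gains more than $\eta$, then the pair is an $\eta/(1-\delta)$-SPE, by the usual summation over periods. Let $V^\eps(s)$ be the set of utility pairs of $\eps$-SPE started in $s$, evaluated before the first signal, and let $V=V^0$.

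The promise problem \textsc{Optimal SPE} has as input a game, a state $s_0$, a rational vector $\alpha$ with $\|\alpha\|_1\le1$, and rationals $c$ and $\eps>0$, all in binary. The answer is yes if some $v\in V(s_0)$ has $\alpha\cdot v\ge c$. It is no if every $v\in V^\eps(s_0)$ has $\alpha\cdot v<c-\eps$.

\paragraph{Self-generation.}
A \emph{family} $W$ assigns a nonempty compact convex set $W(s)\subseteq\bR^2$ to each state. Using Minkowski sums, define
\begin{align*}
Q_{s,a}(W)&=(1-\delta)r(s,a)+\delta\textstyle\sum_{s'}P(s,a,s')W(s'),\\
d_i(s,a;W)&=\textstyle\max_{b:\,b_{3-i}=a_{3-i}}\ \min\{v_i\mid v\in Q_{s,b}(W)\},\\
C_{s,a}(W)&=\{v\in Q_{s,a}(W)\mid v\ge d(s,a;W)\},\\
B(W)(s)&=\conv\textstyle\bigcup_a C_{s,a}(W).
\end{align*}
Thus $d_i$ is the utility of player $i$'s best action when it is followed by the worst punishment in $W$. The sets $Q$, $C$, and $B$ are monotone in $W$. We use the following standard result \citep{APS90,MS06,ABS20}.

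\begin{lemma}\label{lem:aps}
Every family $W$ with $W\subseteq B(W)$ satisfies $W\subseteq V$. If an SPE exists, then $V$ is a family and $V=B(V)$.
\end{lemma}

\paragraph{Pivotal points.}
For $i\in\{1,2\}$, the set $\{v\in C_{s,a}(W)\mid v_i=d_i(s,a;W)\}$ is a segment, a point, or empty. The endpoints of these two sets are the \emph{pivotal points} of $C_{s,a}(W)$. There are at most four.

\section{Hardness in Repeated Games}\label{sec:hard}

\subsection{Overview of Our Approach}\label{sec:overview}

\paragraph{Pivotal points as wires.}
We build a game in which each useful action profile is a \emph{move} $\theta\to o$, where $\theta,o\in\bR^2$. The move accepts any continuation payoff $w\ge\theta$ and produces the payoff $o+\delta(w-\theta)$. If the frontier passes through the pivotal point $\theta+(X,0)$, the move therefore produces $o+(\delta X,0)$. It has carried the number $X$ from one part of the frontier to another.

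\paragraph{Gates.}
Suppose two moves create adjacent vertices of the frontier. The pivotal point halfway between them then holds the average of their numbers. If two moves compete for the same vertex, only the larger number survives. So the frontier can evaluate a circuit of maxima and averages. We design a circuit whose output $U(Z)$ lies below the parabola $Z^2/2$, and touches it exactly when a given formula is satisfiable.

\paragraph{Closing the loop.}
The gates use only player 2's constraint. A constraint of player 1 cuts the frontier along the other axis, and the resulting pivotal point is a \emph{ratio} of two stored numbers. This alternation is the source of the fine numerical resolution noted by \citet{ZCC24}. We use it to compute $2U(Z)/Z$, which we feed back as the input $Z$. The loop sustains itself only if $U(Z)\ge Z^2/2$. In that case it unlocks a move that is very valuable to player 2.

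\paragraph{Excluding other equilibria.}
The main work is to show that no unintended set of promises sustains itself. We place all gates along an almost straight chain, so that discounting shrinks any large departure from it. Each gate can then be analyzed locally.

\subsection{Encoding a Formula}

A \emph{circuit} has input nodes $z$, $1$, and $-1$, and binary gates $\max$ and $\avg$, where $\avg(x,y)=(x+y)/2$. It is \emph{layered} if the inputs have depth $0$ and both operands of each gate have depth exactly one less than the gate. The next lemma is proved in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:circuit}
Given a CNF formula, one can compute in polynomial time a layered circuit, a polynomially bounded integer $k\ge4$, and a rational $\Delta\in(0,1]$ with the following properties. Two gates $g^+$ and $g^-$ of equal depth compute $2^{-k}U(Z)$ and $2^{-k}(U(Z)-Z)$, where $Z=z+1$ and $U$ is a function such that:
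\begin{itemize}
\item $U(Z)\le2Z$ for all $Z\ge1$;
\item if the formula is satisfiable, then $U(Z)=Z^2/2$ for some $Z\in[1,2]$;
\item otherwise, $U(Z)\le Z^2/2-\Delta$ for all $Z\in\bR$.
\end{itemize}
\end{lemma}

Number the nodes $0,\dots,N$ in topological order, starting with $z$, $1$, and $-1$. Let node $g$ have depth $\ell(g)$ and compute $f_g(z)$. For $Z\ge0$ define
\[
F_g(Z)=1+\delta^{\ell(g)}f_g(Z-1).
\]
Every $f_g(Z-1)$ is at least $-1$, so $F_g(Z)\ge0$. We have $F_0=Z$, $F_1=2$, and $F_2=0$. A gate $g$ with operation $\mathrm{op}$ and operands $g',g''$ satisfies
\begin{equation}\label{eq:gate}
F_g=1-\delta+\delta\,\mathrm{op}(F_{g'},F_{g''}).
\end{equation}
With $\omega=2^{-k}\delta^{\ell(g^+)+1}\le1/16$, the outputs satisfy
\begin{equation}\label{eq:out}
\delta F_{g^+}-\delta=\omega U(Z),\qquad \delta F_{g^-}-\delta=\omega(U(Z)-Z).
\end{equation}

\subsection{The Game}

Fix a rational $\delta\in(0,1)$ and an integer $J\ge2$, the desired gap. We use unnormalized rewards, and rescale them at the end.

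\paragraph{The chain.}
Let
\[
M=2N+2,\quad \gamma=\frac{1-\delta}{2M},\quad R=\frac{8}{\delta(1-\delta)},\quad L=\frac{4R}{\gamma},\quad K=J(M+2)L.
\]
For $0\le j<M$ let $\tau_j=1-j\gamma$, so that $(1+\delta)/2<\tau_j\le1$. Define vertices $v_0,\dots,v_M$ by
\[
v_0=(3K,(M+1)L),\qquad v_{j+1}=v_j+L(\tau_j,-1).
\]
Node $g$ of the circuit is placed at $\theta_g=(v_{2g}+v_{2g+1})/2$. Writing $\phi_\tau(w)=w_1+\tau w_2$, we have
\begin{equation}\label{eq:chain}
\phi_\tau(v_{j+1})-\phi_\tau(v_j)=L(\tau_j-\tau).
\end{equation}

\paragraph{Moves.}
A move $\theta\to o$ has \emph{threshold} $\theta$ and \emph{base} $o$. There are five kinds.
\begin{itemize}
\item \emph{Anchors:} $o\to o$ for each $o\in\{v_2+(2,0),\ v_3+(2,0),\ v_4,\ v_5\}$.
\item \emph{Gate moves:} an $\avg$ gate $g$ with operands $g',g''$ has the moves $\theta_{g'}\to v_{2g}+(1-\delta,0)$ and $\theta_{g''}\to v_{2g+1}+(1-\delta,0)$. A $\max$ gate has these two, and also the two obtained by exchanging $g'$ and $g''$.
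\item \emph{Output moves:} $\theta_{g^+}\to v_M+(-\delta,0)$ and $\theta_{g^-}\to v_M+(-\delta,2/\delta)$.
\item \emph{Feedback moves:} $v_M\to v_0$ and $v_M\to v_1$.
\item \emph{The prize:} $\theta_0+(1,0)\to v_0+(-2K,K)$.
\end{itemize}
Every move other than the prize has its base written as a vertex $v_j$ plus a small or zero offset. We call it a move \emph{into} $v_j$. All thresholds and bases lie in $[0,4K]^2$.

\paragraph{Rewards.}
Each player has one action for each move, and one further action $\bot$. Let $r(\bot,\bot)=(0,0)$. For a move $x=(\theta\to o)$, let
\[
r(x,x)=\frac{o-\delta\theta}{1-\delta},\qquad r_1(\bot,x)=\frac{o_1}{1-\delta},\qquad r_2(x,\bot)=\frac{o_2}{1-\delta}.
\]
In all remaining cases, a player has chosen a move that the opponent has not chosen. That player receives $-H$, where $H=4K/(1-\delta)^2$. Every reward other than $-H$ has absolute value at most $(1-\delta)H$.

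\begin{lemma}\label{lem:moves}
Consider an $\eps$-SPE of this game, where $\eps\le1$. Conditioned on any first signal, its utility pair has one of two forms: $\delta w$ with $w\in V^\eps$, or $o+\delta(w-\theta)$ for a move $\theta\to o$ and some $w\in V^\eps$ with $w\ge\theta-(\eps/\delta,\eps/\delta)$.
\end{lemma}
\begin{proof}
The continuation payoff $w$ belongs to $V^\eps$. Playing $\bot$ forever gives a nonnegative reward in every period. If the two first actions differ, some player has utility at most $-(1-\delta)H+\delta(1-\delta)H=-4K<-\eps$, which is impossible. The profile $(\bot,\bot)$ gives $\delta w$. The profile $(x,x)$ gives $o+\delta(w-\theta)$, while switching to $\bot$ forever gives player $i$ at least $o_i$. Hence $\delta(w_i-\theta_i)\ge-\eps$.
\end{proof}

\subsection{Analysis}

\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then some SPE gives player 2 utility at least $K$.
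\end{lemma}
\begin{proof}
Take $Z\in[1,2]$ with $U(Z)=Z^2/2$. Let $w^g=\theta_g+(F_g(Z),0)$ and $w^*=v_M+(0,Z/\delta)$. Assign a continuation $w\ge\theta$ to each move as follows. An anchor uses its own base. A gate or output move with threshold $\theta_g$ uses $w^g$. The feedback moves use $w^*$, and the prize uses $w^0$. Let $W$ be the convex hull of the origin and the resulting images $o+\delta(w-\theta)$. We check that every assigned continuation lies in $W$.
\begin{itemize}
\item The image of an anchor is its base, and $w^1$ and $w^2$ are midpoints of such bases.
\item For a gate $g$, equation \eqref{eq:gate} shows that $w^g$ is the midpoint of the images of a move into $v_{2g}$ and a move into $v_{2g+1}$. For a $\max$ gate, use the larger operand twice.
\item By \eqref{eq:out}, the output images are $v_M+(\omega U(Z),0)$ and $v_M+(\omega(U(Z)-Z),2/\delta)$. With weights $1-Z/2$ and $Z/2$, they average to $v_M+(\omega(U(Z)-Z^2/2),Z/\delta)=w^*$.
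\item The feedback images are $v_0+(0,Z)$ and $v_1+(0,Z)$. Since $v_1-v_0=L(1,-1)$ and $Z\le L/2$, the segment between them contains $\theta_0+(0,Z)+Z(1,-1)=w^0$.
\end{itemize}
Each coordinate has minimum $0$ over $W$. So $d((x,x);W)=o$ for each move $x=(\theta\to o)$, and $d((\bot,\bot);W)=0$. The origin and all images therefore lie in $B(W)$, and Lemma~\ref{lem:aps} gives $W\subseteq V$. The image of the prize has second coordinate at least $K$.
\end{proof}

The converse is the key step of the reduction.

\begin{lemma}\label{lem:sound}
Let $\eta=\omega\Delta/(20(N+5))$. If the formula is unsatisfiable, then every $\delta\eta$-SPE gives player 2 utility at most $K/J$.
\end{lemma}
\begin{proof}
Let $W=V^{\delta\eta}$. This set is bounded and contains the origin. For $\tau\in(0,1]$, let $h(\tau)=\sup_{w\in W}\phi_\tau(w)$. For a point $\theta$, let
\[
\mu_\theta(\tau)=\sup\big(\{0\}\cup\{\phi_\tau((w-\theta)^+)\mid w\in W,\ w\ge\theta-(\eta,\eta)\}\big),
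\]
where $(\cdot)^+$ is the coordinatewise positive part. The function $\mu_\theta$ is nondecreasing. Moreover,
\begin{equation}\label{eq:mu}
\tau\,\mu_\theta(1)\ \le\ \mu_\theta(\tau)\ \le\ \max\{0,\ h(\tau)-\phi_\tau(\theta)+2\eta\}.
\end{equation}
The second inequality holds because $\theta+(w-\theta)^+\le w+(\eta,\eta)$ for the points $w$ in question.

Define the \emph{score} of a move $\theta\to o$ at $\tau$ to be $\phi_\tau(o)$ for an anchor, and $\phi_\tau(o)+\delta\mu_\theta(\tau)$ otherwise. Then
\begin{equation}\label{eq:score}
h(\tau)\le\text{the largest score at }\tau.
\end{equation}
Indeed, by Lemma~\ref{lem:moves}, $h(\tau)$ is at most the score of some non-anchor move, or at most $(1-\delta)\phi_\tau(o)+\delta h(\tau)$, where $o$ is the origin or the base of an anchor. In the latter case $h(\tau)\le\phi_\tau(o)$. The origin can be ignored because all scores are nonnegative.

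\emph{Step 1: scores are local.}
Let $\Xi$ be the maximum of $\mu_\theta(1)$ over $\theta\in\{\theta_0,\dots,\theta_N,\ v_M,\ \theta_0+(1,0)\}$, and let $\theta$ attain it. This point lies on or dominates a point of some edge $[v_j,v_{j+1}]$. So by \eqref{eq:chain}, $\phi_{\tau_j}(\theta)\ge\max_i\phi_{\tau_j}(v_i)$. For every $\tau\le1$, the base of a move into $v_i$ has $\phi_\tau$-value at most $\phi_\tau(v_i)+2/\delta$, and the base of the prize has value at most $\phi_\tau(v_0)-K$. Hence \eqref{eq:mu} and \eqref{eq:score} give
\[
\tfrac{1+\delta}{2}\,\Xi\le\mu_\theta(\tau_j)\le2/\delta+\delta\Xi+2\eta .
\]
Since $2\eta\le1$, we get $\Xi\le6/(\delta(1-\delta))$, and so $2/\delta+\Xi\le R$. Thus a move into $v_i$ has score at most $\phi_\tau(v_i)+R$, and the prize has score at most $\phi_\tau(v_0)$. Since $L\gamma/2=2R$, equation \eqref{eq:chain} now gives two facts.
\begin{itemize}
\item[(a)] If $|\tau-\tau_{2g}|\le\gamma/2$, then every move that is not into $v_{2g}$ or $v_{2g+1}$ has score at most $\max\{\phi_\tau(v_{2g}),\phi_\tau(v_{2g+1})\}$.
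\item[(b)] If $\tau\le1/4$, then every move that is not into $v_M$ has score at most $\phi_\tau(v_M)$.
\end{itemize}

\emph{Step 2: the frontier is bounded by the circuit.}
Let $X_g=\mu_{\theta_g}(\tau_{2g+1})$ and $Z=X_0\ge0$. We show by induction that
\begin{equation}\label{eq:ind}
X_g\le F_g(Z)+2g\eta .
\end{equation}
This is trivial for $g=0$, so let $g\ge1$. Give each move into $v_{2g}$ or $v_{2g+1}$ a \emph{displacement}. For an anchor this is its horizontal offset, $2$ or $0$. For a gate move with threshold $\theta_{g'}$, it is $1-\delta+\delta X_{g'}$. Let $p$ and $q$ be the largest displacements of moves into $v_{2g}$ and $v_{2g+1}$, respectively. Then $p,q\in[0,R]$.

Put $\tau=\tau_{2g}-(p-q)/L$. Then $|\tau-\tau_{2g}|\le\gamma/4$, and \eqref{eq:chain} gives
\[
\phi_\tau(v_{2g})+p=\phi_\tau(v_{2g+1})+q=\phi_\tau(\theta_g)+(p+q)/2 .
\]
For $g'<g$ we have $\tau\le\tau_{2g'+1}$, and so $\mu_{\theta_{g'}}(\tau)\le X_{g'}$. Together with (a), this shows that the displayed quantity bounds every score at $\tau$. Since $\tau\ge\tau_{2g+1}$, inequalities \eqref{eq:mu} and \eqref{eq:score} give $X_g\le(p+q)/2+2\eta$. For $g\in\{1,2\}$ we have $(p+q)/2=F_g$. For a gate we have $(p+q)/2=1-\delta+\delta\,\mathrm{op}(X_{g'},X_{g''})$. So \eqref{eq:ind} follows from \eqref{eq:gate} and the induction hypothesis.

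\emph{Step 3: the loop cannot sustain itself.}
Suppose that $Z\ge1/2$. At $\tau=\tau_0=1$, the points $v_0$, $v_1$, and $\theta_0$ have the same value. The only moves into $v_0$ and $v_1$ are the feedback moves. So (a), \eqref{eq:mu}, and \eqref{eq:score} give
\begin{equation}\label{eq:back}
Z\le\mu_{\theta_0}(1)\le\delta\mu_{v_M}(1)+2\eta .
\end{equation}
Now let $Y=\min\{Z,8\}$ and $\tau=\omega\delta Y/2\in(0,1/4]$. By \eqref{eq:out} and \eqref{eq:ind}, the scores of the two output moves at $\tau$ exceed $\phi_\tau(v_M)$ by at most
\[
\omega U(Z)+2N\eta\qquad\text{and}\qquad\omega(U(Z)-Z)+\omega Y+2N\eta .
\]
The second bound is at most the first. With (b), we obtain
\[
\tau\,\mu_{v_M}(1)\le\omega\, U(Z)^++(2N+2)\eta .
\]
Substitute this into \eqref{eq:back} and multiply by $Y/2$. The result is
\[
ZY/2\ \le\ U(Z)^++(2N+10)\eta/\omega\ =\ U(Z)^++\Delta/10 .
\]
If $Z\le8$, this implies $Z^2/2\le\max\{0,Z^2/2-\Delta\}+\Delta/10$, which is false because $Z^2/2\ge1/8$. If $Z>8$, it implies $4Z\le2Z+\Delta/10$, which is also false. Hence $Z<1/2$.

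\emph{Step 4: the prize is unavailable.}
A point $w\in W$ with $w\ge\theta_0+(1,0)-(\eta,\eta)$ would give $Z\ge1-\eta\ge1/2$. So the prize does not occur in Lemma~\ref{lem:moves}. Every other non-anchor move yields second coordinate at most $(M+1)L+R$. The origin and the bases of the anchors satisfy the same bound. The argument for \eqref{eq:score}, applied to the second coordinate, gives $\sup_{w\in W}w_2\le(M+1)L+R\le K/J$.
\end{proof}

\begin{theorem}\label{thm:hard}
Fix a rational $\delta\in(0,1)$ and an integer $J\ge2$, and let $c=(1-\delta)^2/4$. Given a two-player repeated game with discount factor $\delta$, and $\eps>0$ in binary, it is $\NP$-hard to distinguish between the following cases:
\begin{itemize}
\item some SPE gives player 2 utility at least $c$;
\item every $\eps$-SPE gives player 2 utility at most $c/J$.
\end{itemize}
This holds even if the rewards, which lie in $[-1,1]$, have a polynomially bounded common denominator, and the stage game has a pure Nash equilibrium with rewards $(0,0)$.
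\end{theorem}
\begin{proof}
Divide all rewards by $H$, and set $\eps=\delta\eta/H$. Since $K/H=c$, Lemmas~\ref{lem:complete} and~\ref{lem:sound} give the two cases. The game has $O(N)$ actions, $\eps$ has polynomially many bits, and $(\bot,\bot)$ is a Nash equilibrium of the stage game. Finally, $L=8MR/(1-\delta)$ and $L\tau_j=L-4Rj$. So the unnormalized rewards, including $-H$, have magnitude $O(N^2)$ and a common denominator that depends only on $\delta$.
\end{proof}

Taking $J=2$ shows that approximating $V$ within Hausdorff distance $(1-\delta)^2/20$ is $\NP$-hard. Scaling down player 1's rewards does not change the set of SPE, so the best social welfare is also hard to approximate within any constant factor.

\section{Certificates and Algorithms for Stochastic Games}\label{sec:upper}

We turn to upper bounds for general stochastic games. There are two differences from the setting of \citet{ZCC24}.
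\begin{itemize}
\item Punishments must themselves be equilibria. The thresholds $d$ therefore depend on the unknown sets, and we need the whole boundary of each set.
\item There is no last period from which to start an induction. We must either guess a solution or prove a rate of convergence.
\end{itemize}
Proofs omitted from this section are in Appendix~\ref{app:upper}.

\subsection{Useful Facts}

A \emph{direction} $\lambda$ is an ordered pair $(\alpha,\beta)$ of linearly independent vectors. It ranks points $v$ by $\alpha\cdot v$, breaking ties by $\beta\cdot v$. Let $\tp_\lambda X$ be the best point of a nonempty compact convex set $X\subseteq\bR^2$. As $\lambda$ varies, these points are exactly the extreme points of $X$. The map $\tp_\lambda$ commutes with nonnegative Minkowski combinations. The best point of the convex hull of finitely many such sets is the best of their best points.

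\begin{lemma}\label{lem:pivot}
Fix a family $W$ and a pair $(s,a)$ with $C=C_{s,a}(W)\ne\emptyset$, and let $Q=Q_{s,a}(W)$. If $\tp_\lambda Q\in C$, then $\tp_\lambda C=\tp_\lambda Q$. Otherwise, $\tp_\lambda C$ is a pivotal point.
\end{lemma}

We also need an approximate form of self-generation.

\begin{lemma}\label{lem:approx}
Fix a family $W$ with $W(s)\subseteq B(W)(s)+\xi\square$ for all $s$. For each $v\in C_{s,a}(W)$, there is a $2\xi/(1-\delta)^2$-SPE that starts in $s$ by playing $a$, and whose utility pair is within $\xi/(1-\delta)$ of $v$.
\end{lemma}

\subsection{Small Automata}

An \emph{automaton} has a finite set of modes, an initial distribution over modes, and two punishing modes $\lambda_1,\lambda_2$. For each state $s$ and mode $\lambda$, it specifies an action profile $a(s,\lambda)$ and a distribution $\pi(s,\lambda)$ over modes. In state $s$ and mode $\lambda$, the players play $a(s,\lambda)$. If player $i$ alone deviates, the next mode is $\lambda_i$. Otherwise it is drawn from $\pi(s,\lambda)$ using the next public signal. The utility pairs $x(s,\lambda)$ are the unique solution of
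\begin{equation}\label{eq:auto}
x(s,\lambda)=(1-\delta)r(s,a(s,\lambda))+\delta\sum_{\lambda',s'}\pi(s,\lambda)(\lambda')\,P(s,a(s,\lambda),s')\,x(s',\lambda').
\end{equation}

\begin{theorem}\label{thm:memory}
Fix a stochastic game and a state $s_0$. Every $v\in V(s_0)$ is the utility pair of an SPE given by an automaton with at most $12nm^2+5$ modes.
\end{theorem}
\begin{proof}
The modes are directions. By Carath\'eodory's theorem, each pivotal point of each $C_{s,a}(V)$ is a convex combination of at most three points $\tp_\lambda Q_{s,a}(V)$. Include these directions, which number at most $12nm^2$. Likewise, include at most three directions expressing $v$ as a combination of points $\tp_\lambda V(s_0)$, and use the weights as the initial distribution. Finally, let $\lambda_i$ be a direction whose first vector is the negative of the $i$-th unit vector.

Fix a state $s$ and a mode $\lambda$. Since $V=B(V)$, there is a profile $a$ with $\tp_\lambda V(s)=\tp_\lambda C_{s,a}(V)$. Let $a(s,\lambda)=a$. If this point equals $\tp_\lambda Q_{s,a}(V)$, let $\pi(s,\lambda)$ keep the mode $\lambda$. Otherwise the point is pivotal by Lemma~\ref{lem:pivot}, and we let $\pi(s,\lambda)$ be given by its weights.

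In both cases, the points $x(s,\lambda)=\tp_\lambda V(s)$ satisfy \eqref{eq:auto}, so they are the actual utilities. Mode $\lambda_i$ gives player $i$ the least utility in $V(s')$ at every state $s'$. A one-period deviation therefore yields at most $d_i(s,a;V)\le x_i(s,\lambda)$.
\end{proof}

\begin{theorem}\label{thm:np}
The promise problem \textsc{Optimal SPE} is $\NP$-complete. Membership holds for stochastic games with $\delta$ in binary, and hardness holds for repeated games with any fixed rational $\delta\in(0,1)$. Deciding exactly whether some $v\in V(s_0)$ has $\alpha\cdot v\ge c$ is $\NP$-hard and lies in $\exists\bR$.
\end{theorem}
\begin{proof}
Both hardness claims follow from Theorem~\ref{thm:hard}. A certificate is an automaton with rational probabilities. The verifier solves \eqref{eq:auto}. It checks that no one-period deviation gains more than $(1-\delta)\eps$, and that the objective is at least $c-\eps$. An accepted automaton is an $\eps$-SPE, so no-instances are rejected.

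For a yes-instance, take the automaton of Theorem~\ref{thm:memory}. Round each distribution to a rational one within $\ell_1$ distance $\zeta=\eps(1-\delta)^2/2$, using polynomially many bits. The solution of \eqref{eq:auto} moves by at most $\zeta/(1-\delta)$. So the objective and each deviation gain change by at most $2\zeta/(1-\delta)=(1-\delta)\eps$, and the verifier accepts.

For the exact problem, treat the probabilities and the $x(s,\lambda)$ as real variables, and express the choice of each $a(s,\lambda)$ by a disjunction. The verifier's conditions with $\eps=0$ form an existential sentence of polynomial size.
\end{proof}

\subsection{Algorithm and Analysis}

From now on, assume that an SPE exists. The set $C_{s,a}(V)$ consists of the utility pairs of SPE that start in $s$ by playing $a$. For $\kappa\ge1$, call the game \emph{$\kappa$-conditioned} if the following holds for all $(s,a)$ and all $\xi\le1/\kappa$: every $\xi$-SPE that starts in $s$ by playing $a$ has its utility pair in $C_{s,a}(V)+\kappa\xi\square$. In particular, no such $\xi$-SPE exists when $C_{s,a}(V)$ is empty.

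Fix a grid width $\rho=2^{-b}\le1-\delta$. Let $W^0(s)=2\square$, and let
\[
W^{t+1}(s)=\conv\big(B(W^t)(s)\cup G^t(s)\big).
\]
Here $G^t(s)$ contains, for each $a$ and each pivotal point of $C_{s,a}(W^t)$, the four corners of a grid cell containing that point. Algorithm~\ref{alg:main} never constructs these polygons. It stores only the thresholds and the sets $G^t(s)$.

\begin{algorithm}[ht]
\KwIn{a stochastic game, a grid width $\rho$, and a number of rounds $T$.}
\KwOut{tables from which $\mathtt{eval}(T,\lambda)$ computes $\tp_\lambda W^T(s)$ for all $s$.}
\For{$t=0,\dots,T-1$}{
 compute all $d^t(s,a)=d(s,a;W^t)$ from $\mathtt{eval}(t,\lambda_1)$ and $\mathtt{eval}(t,\lambda_2)$\;
 \For{each $(s,a)$}{
  find the pivotal points of $C_{s,a}(W^t)$ by binary search over directions, using $\mathtt{eval}(t,\cdot)$\;
  add the corners of their grid cells to $G^t(s)$\;
 }
}
\BlankLine
\textbf{Procedure} $\mathtt{eval}(t,\lambda)$: let $x(s)\gets\tp_\lambda(2\square)$ for all $s$\;
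\For{$t'=0,\dots,t-1$}{
 let $q(s,a)\gets(1-\delta)r(s,a)+\delta\sum_{s'}P(s,a,s')x(s')$ for all $(s,a)$\;
 for all $s$, let $x(s)$ be the best point along $\lambda$ in $G^{t'}(s)\cup\{q(s,a)\mid q(s,a)\ge d^{t'}(s,a)\}$\;
}
\Return $x$\;
\caption{Implicit iteration of $B$. The direction $\lambda_i$ minimizes coordinate $i$ first.}
\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:implement}
Algorithm~\ref{alg:main} is correct and runs in time polynomial in the size of the game, $T$, and $b$. Each later evaluation takes time polynomial in these parameters and the encoding length of $\lambda$.
\end{lemma}

It remains to bound the number of rounds. For a nonempty compact convex set $X$, let $h_X(\alpha)=\max_{v\in X}\alpha\cdot v$. For two such sets, let
\[
\gap(X,X')=\min\{\xi\ge0\mid X\subseteq X'+\xi\square\}=\max_{\|\alpha\|_1\le1}\big(h_X(\alpha)-h_{X'}(\alpha)\big).
\]
Let $\mathcal D$ consist of the vectors $(y,-1)$ and $(-1,y)$ for $y\in\{0,\pm1,\pm\frac12,\dots,\pm2^{-b}\}$. The next lemma is a quantitative version of Lemma~\ref{lem:pivot}. Any shrinkage of $C$ is either inherited from $Q$ or occurs at a binding constraint, where these $O(b)$ vectors detect it.

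\begin{lemma}\label{lem:detect}
Let $Q'\subseteq Q\subseteq2\square$ be compact and convex, and let $d'\ge d$. Let $C=\{v\in Q\mid v\ge d\}$ and $C'=\{v\in Q'\mid v\ge d'\}$, and suppose $C'\ne\emptyset$. Then
\[
\gap(C,C')\le\gap(Q,Q')+2\max_{\beta\in\mathcal D}\big(h_C(\beta)-h_{C'}(\beta)\big)+4\rho .
\]
\end{lemma}

\begin{theorem}\label{thm:alg}
Fix a stochastic game that has an SPE, and $\eps\in(0,1]$. The output of Algorithm~\ref{alg:main} always satisfies $V\subseteq W^T$. With suitable $\rho$ and $T$, it also achieves either of the following for all $s$.
\begin{itemize}
\item Given $\kappa$ such that the game is $\kappa$-conditioned: $W^T(s)\subseteq V(s)+\eps\square$, in time polynomial in the size of the game, $1/(1-\delta)$, $\kappa$, and $\log(1/\eps)$.
\item For any game: $W^T(s)\subseteq V^\eps(s)+\eps\square$, in time polynomial in the size of the game, $1/(1-\delta)$, and $1/\eps$.
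\end{itemize}
\end{theorem}
\begin{proof}
Define $\bar W^0(s)=2\square$ and $\bar W^{t+1}(s)=B(\bar W^t)(s)+\rho\square$. Since $\rho\le1-\delta$, we have $\bar W^1\subseteq\bar W^0$. By monotonicity the sequence decreases, and $V\subseteq W^t\subseteq\bar W^t$. Write $C^t_{s,a}=C_{s,a}(\bar W^t)$, and define
\[
\xi_t=\max_s\gap(\bar W^t(s),\bar W^{t+1}(s)),\qquad
\Psi_t=\sum_{s,a}\sum_{\beta\in\mathcal D}\big(h_{C^t_{s,a}}(\beta)-h_{C_{s,a}(V)}(\beta)\big),
\]
with the convention $h_\emptyset=-6$. The sum has $\nu=nm^2|\mathcal D|$ terms. Each lies in $[0,10]$ and is nonincreasing in $t$. We claim that
\[
\xi_{t+1}\le\delta\xi_t+2(\Psi_t-\Psi_{t+1})+4\rho .
\]
If some $C_{s,a}$ becomes empty between $t$ and $t+1$, then $\Psi_t-\Psi_{t+1}\ge2$, while $\xi_{t+1}\le4$. Otherwise $\xi_{t+1}$ is at most the largest $\gap(C^t_{s,a},C^{t+1}_{s,a})$ among the nonempty sets. The claim then follows from Lemma~\ref{lem:detect}, since the corresponding sets $Q$ have gap at most $\delta\xi_t$. So the potential $\Phi_t=\xi_t+2\Psi_t$ satisfies $\Phi_0\le4+20\nu$ and
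\begin{equation}\label{eq:pot}
\Phi_{t+1}\le\Phi_t-(1-\delta)\xi_t+4\rho .
\end{equation}
Note also that Lemma~\ref{lem:approx} applies to $\bar W^t$ with $\xi=\xi_t+\rho$.

For the first claim, let $e_t=\kappa(\xi_t+\rho)/(1-\delta)^2$. If $e_t\le1/2$, then Lemma~\ref{lem:approx} and the definition of $\kappa$ give
\begin{equation}\label{eq:err}
C^t_{s,a}\subseteq C_{s,a}(V)+3e_t\square\quad\text{for all }(s,a),
\end{equation}
so each term of $\Psi_t$ is at most $6e_t$. If $e_t>1/2$, each term is at most $10\le20e_t$. In both cases $\Phi_t\le A(\xi_t+\rho)$, where $A=1+40\nu\kappa/(1-\delta)^2$. Substituting into \eqref{eq:pot} gives
\[
\Phi_{t+1}\le\Big(1-\frac{1-\delta}{A}\Big)\Phi_t+5\rho,
\qquad\text{and hence}\qquad
\xi_t\le\Phi_t\le\Phi_0\exp\Big(-\frac{(1-\delta)t}{A}\Big)+\frac{5A\rho}{1-\delta}.
\]
The number $A$ is linear in $b$, while $\rho=2^{-b}$. So we obtain $e_t\le\eps/4$ with $b=O\big(\log\frac{2nm\kappa}{(1-\delta)\eps}\big)$ and $t=O(Ab/(1-\delta))$. Then $\rho\le\eps/4$ as well, and \eqref{eq:err} gives $\bar W^{t+1}(s)\subseteq V(s)+\eps\square$. Take $T=t+1$.

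For the second claim, summing \eqref{eq:pot} shows that some $t<T$ has $\xi_t\le(\Phi_0/T+4\rho)/(1-\delta)$. Choose the least $b$ with $\rho\le\eps(1-\delta)^3/20$, and let $T=\lceil4(4+20\nu)/(\eps(1-\delta)^3)\rceil$. Then $\xi_t+\rho\le\eps(1-\delta)^2/2$. By Lemma~\ref{lem:approx}, and by using the first signal to randomize, every point of $B(\bar W^t)(s)$ is within $\eps/2$ of a point of $V^\eps(s)$. Since $W^T\subseteq\bar W^{t+1}$ and $\rho\le\eps/2$, the claim follows.
\end{proof}

The second claim shows that $\eps$ in Theorem~\ref{thm:hard} cannot be made inverse polynomial, unless $\mathsf P=\NP$.

\appendix

\section{Omitted Proof in Section~\ref{sec:hard}}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
For $t\in[0,1]$ and $e\ge0$, consider the line
\[
l_{t,e}(z)=tz-t^2/2-e=z^2/2-(z-t)^2/2-e .
\]
This is the tangent to $z^2/2$ at $t$, lowered by the \emph{deficit} $e$. The average of $l_{t,e}$ and $l_{t',e'}$ is the line with slope $(t+t')/2$ and deficit $(e+e')/2+(t-t')^2/8$.

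Say that $f$ \emph{encodes} a set $S$ at scale $\sigma$ if $f$ is the maximum of a finite nonempty list of such lines, where every slope is a multiple of $\sigma$, every deficit is $0$ or at least $\sigma^2$, and $S$ is the set of slopes of the lines with deficit $0$. Then $f$ also encodes $S$ at scale $\sigma/2$. The average of two maxima is the maximum of the pairwise averages. So if $f$ and $f'$ encode $S$ and $S'$ at scale $\sigma$, we have three operations.
\begin{enumerate}
\item $\max(f,f')$ encodes $S\cup S'$ at scale $\sigma$.
\item $\avg(f,f')$ encodes $S\cap S'$ at scale $\sigma/4$. A pair of lines has deficit $0$ if $e=e'=0$ and $t=t'$, and deficit at least $\sigma^2/8$ otherwise.
\item If $S\cap S'=\emptyset$, then $\avg(f,f')+\sigma^2/8$ encodes
\[
S*S'=\{(t+t')/2\mid t\in S,\ t'\in S',\ |t-t'|=\sigma\}
\]
at scale $\sigma/2$. Indeed, if $e=e'=0$ then $t\ne t'$, so the new deficit is $0$ when $|t-t'|=\sigma$ and at least $3\sigma^2/8$ otherwise. If $e$ or $e'$ is positive, the new deficit is at least $\sigma^2/2-\sigma^2/8=3\sigma^2/8$.
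\end{enumerate}

\emph{Grids.}
For $y\in\{0,1,2,3\}$, let $S_{i,y}=\{j2^{-i}\mid0\le j\le2^i,\ j\equiv y\pmod4\}$. For $i=0$, these four sets are encoded at scale $1$ by the functions $0$, $z-1/2$, $-1$, and $-1$. Given encodings at scale $2^{-i}$, we obtain encodings at scale $2^{-i-1}$ from
\begin{align*}
S_{i+1,0}&=S_{i,0}\cup S_{i,2},& S_{i+1,1}&=(S_{i,0}*S_{i,1})\cup(S_{i,2}*S_{i,3}),\\
S_{i+1,2}&=S_{i,1}\cup S_{i,3},& S_{i+1,3}&=(S_{i,1}*S_{i,2})\cup(S_{i,3}*S_{i,0}).
\end{align*}

\emph{Assignments.}
Identify a bit string $x_1\dots x_j$ with the binary number $0.x_1\dots x_j1$. The strings of length $i$ that end in $0$ form $S_{i+1,1}$, and those that end in $1$ form $S_{i+1,3}$. Suppose a set $S$ of strings of length $j$ is encoded at scale $2^{-j-1}$. It is disjoint from $S_{j+1,0}\cup S_{j+1,2}$, and
\[
S*(S_{j+1,0}\cup S_{j+1,2})=\{t\pm2^{-j-2}\mid t\in S\}
\]
is the set of all one-bit extensions of strings in $S$. By repeating this step, we encode the set of full assignments satisfying any given literal. Unions then give the clauses, and intersections give the formula.

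After polynomially many operations, we have a function $u$ that encodes the satisfying assignments at a scale $\sigma$ with polynomially many bits. Let $\Delta=\sigma^2$ and $U(Z)=u(z)+z+1/2$. Then $U(Z)-Z^2/2=u(z)-z^2/2$, which gives the second and third properties. Every line $l_{t,e}$ is at most $z$ for $z\ge0$, which gives the first.

\emph{Normal form.}
Both $U(Z)$ and $U(Z)-Z$ are computed from $z$, $1$, and $-1$ by a straight-line program of polynomial length $k\ge4$, with the instructions maximum, sum, and halving. A circuit can halve a value by averaging it with $0=\avg(1,-1)$. We simulate the program so that, after $j$ instructions, every value $f$ computed so far is available as $2^{-j}f$. For a sum, average the two operands. For a maximum, take the maximum and halve it. For a halving instruction, halve twice. In each case, also halve all earlier values once. This uses $O(k^2)$ gates. Finally, insert copy gates $\avg(f,f)$ to make the circuit layered and to give the outputs equal depth.
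\end{proof}

\section{Omitted Proofs in Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
The first claim holds because $C\subseteq Q$. For the second, let $v=\tp_\lambda C$ and $q=\tp_\lambda Q\notin C$. Every point of the segment $(v,q]$ lies in $Q$ and is better than $v$, so it lies outside $C$. Hence some constraint is tight at $v$. Since $v$ is an extreme point of $C$, it is an endpoint of the part of $C$ on which that constraint is tight.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
The strategies maintain a \emph{promise} $v\in C_{s,a}(W)$, and prescribe $a$. Write $v=(1-\delta)r(s,a)+\delta\sum_{s'}P(s,a,s')w(s')$ with $w(s')\in W(s')$. If player $i$ alone deviates, the \emph{target} in the next state $s'$ is a point of $W(s')$ with least $i$-th coordinate. Otherwise the target is $w(s')$. Choose a point of $B(W)(s')$ within $\xi$ of the target, write it as a finite convex combination of promises, and draw the next promise using the public signal. In other initial states, start from an arbitrary target.

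Let $E<\infty$ be the supremum of the distance between a promise and the actual onward utility. Then $E\le\delta(\xi+E)$, so $\xi+E\le\xi/(1-\delta)$. Conforming gives player $i$ at least $v_i-E\ge d_i-E$. A one-period deviation gives at most $d_i+\delta(\xi+E)$. The gain is thus at most $2\xi/(1-\delta)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:implement}]
Each $W^t$ contains $V$, so it is a family. By Lemma~\ref{lem:pivot}, the best point of a nonempty $C_{s,a}(W^t)$ is either the best point of $Q_{s,a}(W^t)$ or a pivotal point. Every pivotal point lies in $\conv G^t(s)$. So $\mathtt{eval}$ is correct by induction on $t$.

Let $D_0$ be a common denominator of $\rho$, the entries of $(1-\delta)r$, and the entries of $\delta P$. It can be taken to have polynomially many bits. The recursion in $\mathtt{eval}$ shows that the extreme points of $W^t(s)$ have coordinates that are multiples of $D_0^{-t}$. So evaluations take polynomial time. Moreover, $Q=Q_{s,a}(W^t)\subseteq2\square$ is a polygon whose vertex coordinates are multiples of $1/D$, where $D=D_0^{t+1}$.

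To find the pivotal points, we intersect $Q$ with each line $v_i=d_i$ and clip the resulting segment by the other constraint. By symmetry, it suffices to find the right endpoint of $Q\cap\{v_2=d_2\}$. Let $q(\sigma)$ be the best point of $Q$ along $((1,\sigma),(0,1))$. As $\sigma$ grows, $q(\sigma)$ visits the vertices of the right boundary from bottom to top. It changes only at fractions whose numerators and denominators have absolute value at most $4D$. These fractions lie in $[-4D,4D]$ and are at least $1/(16D^2)$ apart.

If $d_2\notin[q(-5D)_2,q(5D)_2]$, the intersection is empty. If $d_2=q(5D)_2$, the endpoint is $q(5D)$. Otherwise, bisect $[-5D,5D]$, maintaining $q(\sigma)_2\le d_2<q(\sigma')_2$, until $\sigma'-\sigma<1/(16D^2)$. Then $q(\sigma)$ and $q(\sigma')$ are adjacent vertices, and interpolation gives the endpoint exactly. This takes $O(\log D)$ evaluations, and there are $O(Tnm^2)$ searches in total.
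\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detect}]
Let $\xi=\gap(Q,Q')$ and $\Gamma=\max_{\beta\in\mathcal D}(h_C(\beta)-h_{C'}(\beta))\ge0$. Fix $\alpha$ with $\|\alpha\|_1\le1$. Let $v\in C$ maximize $\alpha\cdot v$, and let $q\in Q'$ be within $\xi$ of $v$. If $q\in C'$, then $h_C(\alpha)-h_{C'}(\alpha)\le\xi$, as required.

Otherwise, there is a point $p\in C$ within $\xi$ of $v$ such that $p_i\le d'_i$ for some $i$. If $v$ has this property, take $p=v$. If not, take the first point of the segment from $v$ to $q$ at which some coordinate equals $d'_i$. This point lies in $Q$ and satisfies $p\ge d'\ge d$.

By symmetry, suppose $i=2$. Let $e=\alpha\cdot p-h_{C'}(\alpha)$. Since $h_C(\alpha)-h_{C'}(\alpha)\le\xi+e$, it suffices to show $e\le2\Gamma+4\rho$, and we may assume $e>0$. Every $w\in C'$ satisfies $w_2-p_2\ge0$ and $\alpha\cdot(p-w)\ge e$. As $|\alpha_2|\le1$, it follows that
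\[
\alpha_1(p_1-w_1)+(w_2-p_2)\ge e\qquad\text{for all }w\in C'.
\]
If $|\alpha_1|<\rho$, then $\beta=(0,-1)$ satisfies $\beta\cdot(p-w)\ge e-4\rho$ for all $w\in C'$. Since $p\in C$, this gives $\Gamma\ge e-4\rho$. If $|\alpha_1|\ge\rho$, choose $y\in(1/2,1]$ such that $\beta=(y\alpha_1,-1)\in\mathcal D$. Then $\beta\cdot(p-w)\ge ye\ge e/2$ for all $w\in C'$, so $\Gamma\ge e/2$. In both cases $e\le2\Gamma+4\rho$.
\end{proof}

\end{document}
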